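\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cW}{{\cal W}}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\lmax}{\lambda_{\max}}

\title{A short proof of universality for the distance\\
in finite variance random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van den Esker, van der Hofstad and
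Hooghiemstra on the distance between two uniform nodes in a random graph with
independent edges and finite variance degrees. The theorem states that this
distance, when finite, equals $\log_\nu N$ up to tight fluctuations, and it
identifies their law. Our hypotheses are weaker than the original ones.

The proof computes the joint Laplace transform of the capacities of the
neighborhood shells of a node, one shell at a time, and bounds the errors by
first moments. This computation is applied twice: to a ball around the first
node, and to a ball around the second node in the graph that remains. No
coupling is used, either between graphs or with a branching process.
\end{abstract}

\section{Introduction}

In a sparse random graph on $N$ nodes whose degrees have finite variance, two
typical connected nodes are about $\log_\nu N$ steps apart, where $\nu$ is the
growth rate of the neighborhoods of a node (see e.g.\ \cite{CL,DMS,NSW}). The
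fluctuations around this value were determined for the configuration model by
van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHM}. Van den Esker, van
der Hofstad and Hooghiemstra \cite{EHH} showed that the same law governs a
large class of graphs with independent edges.

Their proof rests on a chain of couplings, each of which must remain accurate
until the neighborhoods contain more than $\sqrt N$ nodes. In this paper we
prove their result without these couplings. The limit law is expressed through
a Laplace transform, and the Laplace transform of the capacity of a
neighborhood shell, given the earlier shells, is an explicit product over the
nodes. We compare this product with an exponential, factor by factor, and
iterate. From the theory of branching processes we need only martingale
convergence and the Kesten--Stigum theorem.

\subsection{Model assumptions}

For each $N$ we are given positive numbers $\lambda_1,\ldots,\lambda_N$, called
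\emph{capacities}, which may depend on $N$. For a set $U$ of nodes we write
$\lambda(U)=\sum_{i\in U}\lambda_i$, and we put $l_N=\sum_{i=1}^N\lambda_i$. As
in \cite{EHH}, the random graph $G_N$ on $\{1,\ldots,N\}$ is subject to two
assumptions:
\begin{enumerate}
\item[{\bf A1}:] Different edges are present independently of one another.
\item[{\bf A2}:] For $i\ne j$, the edge $ij$ is present with probability
$p_{ij}=h(\lambda_i\lambda_j/l_N)$, where $h\colon[0,\infty)\to[0,1]$ is a
fixed function with $h(x)=x+O(x^2)$ as $x\downarrow0$.
\end{enumerate}
The choices $h(x)=1-e^{-x}$, $h(x)=\min\{x,1\}$ and $h(x)=x/(1+x)$ give the
Poissonian random graph \cite{NR}, the expected degree random graph \cite{CL}
and the generalized random graph \cite{BDM}. Equal capacities give the
Erd\H{o}s--R\'enyi graph.

\subsection{Main results}

Put $\mu_N=l_N/N$ and $\nu_N=\sum_i\lambda_i^2/l_N$. These are the means of the
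mixed Poisson laws
\[
f^{(N)}_n=\frac1N\sum_{i=1}^N e^{-\lambda_i}\frac{\lambda_i^n}{n!},
\qquad
g^{(N)}_n=\frac1{l_N}\sum_{i=1}^N e^{-\lambda_i}\frac{\lambda_i^{n+1}}{n!},
\qquad n\ge0.
\]
We impose the following conditions as $N\to\infty$.

\paragraph{(B1) Means:} For some $\mu\in(0,\infty)$ and $\nu\in(1,\infty)$, we
have $\mu_N\to\mu$ and $(\nu_N-\nu)\log N\to0$.

\paragraph{(B2) Offspring laws:} The limits $f_n=\lim f^{(N)}_n$ and
$g_n=\lim g^{(N)}_n$ exist for every $n\ge 0$.

\paragraph{(B3) Moment bound:} For some $\delta\in(0,1]$, the averages
$N^{-1}\sum_i\lambda_i^{2+\delta}$ are bounded in $N$.

\bigskip

Conditions (C1)--(C3) of \cite{EHH} imply (B1)--(B3). Indeed, (C1) and (C2) ask
for polynomial rates in the convergence of $\mu_N,\nu_N$ and, in total
variation, of $f^{(N)},g^{(N)}$. Condition (C3) bounds the empirical moments of
all orders below $\tau-1$ for some $\tau>3$, and also the largest capacity.

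Let $A_1,A_2$ be a uniformly chosen pair of distinct nodes, independent of
$G_N$. Let $H_N$ be their graph distance, with $H_N=\infty$ if no path joins
them. The next three statements are Theorem~1.1, Corollary~1.2 and Theorem~1.3
of \cite{EHH}, with (B1)--(B3) in place of (C1)--(C3).

\begin{theorem}[Fluctuations]\label{thm:main}
Suppose that {\bf A1}, {\bf A2} and (B1)--(B3) hold. Write
$\sigma_N=\lfloor\log_\nu N\rfloor$ and $a_N=\sigma_N-\log_\nu N$. There are
integer-valued random variables $R_a$, $a\in(-1,0]$, such that for every
$k\in\mathbb Z$,
\[
\prob(H_N=\sigma_N+k\mid H_N<\infty)=\prob(R_{a_N}=k)+o(1).
\]
\end{theorem}

\begin{cor}[Concentration]\label{cor:tight}
Under the same hypotheses, and conditionally on $H_N<\infty$, the sequence
$H_N-\log_\nu N$ is tight. In particular, $H_N/\log_\nu N\to1$ in conditional
probability.
\end{cor}

To describe $R_a$, let $\{\cZ_t\}_{t\ge0}$ be the branching process with
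$\cZ_0=1$ in which the root has offspring law $f$ and all other individuals
have offspring law $g$. We check in Section~\ref{sec:gf} that $f$ and $g$ are
probability laws with means $\mu$ and $\nu$. Thus $\cZ_t/(\mu\nu^{t-1})$,
$t\ge1$, is a non-negative martingale, and it has a finite almost sure limit
$\cW$. Let $\cW\one,\cW\two$ be independent copies of $\cW$.

\begin{theorem}[Limit law]\label{thm:law}
In Theorem~\ref{thm:main} one can take, with $\kappa=\mu/(\nu-1)$,
\begin{equation}\label{eq:Ra}
\prob(R_a>k)=\expec\Big[\exp\{-\kappa\nu^{a+k}\cW\one\cW\two\}
\,\Big|\,\cW\one\cW\two>0\Big],\qquad k\in\mathbb Z.
\end{equation}
\end{theorem}

Random capacities are covered as well. The following corollary, proved in
Appendix~\ref{app:iid}, upgrades the convergence in probability of
\cite[Corollary~1.5]{EHH} to almost sure convergence.

\begin{cor}[I.i.d.\ capacities]\label{cor:iid}
Let $\lambda_i=\Lambda_i$, where $\Lambda_1,\Lambda_2,\ldots$ are independent
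copies of a positive random variable $\Lambda$. Suppose that
$\expec[\Lambda^{2+\delta}]<\infty$ for some $\delta\in(0,1]$ and that
$\nu=\expec[\Lambda^2]/\expec[\Lambda]>1$. Then (B1)--(B3) hold almost surely.
Hence, under {\bf A1} and {\bf A2}, the three results above hold conditionally
on the capacities, for almost every realization.
\end{cor}

\subsection{Relations with earlier work}

The proof in \cite{EHH} first couples $G_N$ to the Poissonian random graph;
this reduction also follows from Janson's work on asymptotic equivalence
\cite{Janson}. It then represents the shells of that graph by the thinned
marked branching process of Norros and Reittu \cite{NR}, bounds the progeny of
the individuals removed by the thinning, and couples the unthinned process to
$\{\cZ_t\}$. Finally it invokes a rate of convergence for the martingale. None
of these steps occurs below. What we do take from \cite{EHH,HHM} is the plan of
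growing a neighborhood from each end. From \cite{EHH} we also take the
observation that the chance of an edge between the two neighborhoods is
governed by the product of two capacities.

Limit laws of the same form were obtained through branching process couplings
by Barbour and Reinert \cite{BR} for intersection graphs with finitely many
types, and by van der Hoorn and Olvera-Cravioto \cite{HO} for the directed
configuration model. A second approach counts paths. For first passage
percolation on the Erd\H{o}s--R\'enyi graph, Daly, Schulte and Shneer
\cite{DSS} use the method of moments, while Ma and Maillard \cite{MM} condition
on small neighborhoods and apply the Chen--Stein method. The latter argument
avoids long couplings, but needs a local coupling and an analysis of
overlapping pairs of paths. Neither paper treats unequal capacities. Under
(B3) the third moment of the capacities may diverge, so that second moments of
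path counts would also require a truncation.

Iterated generating functions were used to predict distances, under a tree
approximation, by Newman, Strogatz and Watts \cite{NSW} and by Dorogovtsev,
Mendes and Samukhin \cite{DMS}. The process $M_t$ in Section~\ref{sec:shells}
is modeled on Heyde's exponential martingale for Galton--Watson processes
\cite{Heyde}, and Lemma~\ref{lem:rec} is a variant of the classical
linearization of a generating function at its fixed point. Our contribution is
to run this calculation in the graph itself, with a set of nodes deleted, and
to show that first moments control the error.

\subsection{Organization of the paper}

Section~\ref{sec:gf} treats a deterministic recursion for generating functions.
Section~\ref{sec:shells} shows that this recursion describes the shells of
$G_N$. The main results are deduced in Section~\ref{sec:proof}.

Throughout, $N$ is sufficiently large. Constants $C$ depend only on $h$ and the
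array of capacities, and constants $C_K$ may also depend on a parameter $K$. We
use the conventions $\infty\cdot0=0$ and $0^0=1$. By (B1),
\begin{equation}\label{eq:nu}
\nu_N^t=(1+o(1))\,\nu^t\qquad\text{uniformly for }0\le t\le\log_\nu N.
\end{equation}

\section{Generating functions}\label{sec:gf}

A Poisson variable with mean $\lambda$ has $(1+\delta)$-th moment at most
$(\lambda+\lambda^2)^{(1+\delta)/2}\le(1+\lambda)^{1+\delta}$. By (B3), the
laws $f^{(N)}$ and $g^{(N)}$ therefore have bounded $(1+\delta)$-th moments. So
$f$ and $g$ are probability laws with means $\mu$ and $\nu$ and with finite
$(1+\delta)$-th moments.

The Kesten--Stigum theorem \cite{KS} says that a Galton--Watson process whose
offspring law $g$ has mean $\nu>1$ and satisfies $\sum_n g_n\,n\log n<\infty$
has an almost surely positive martingale limit on the event of survival. This
event has positive probability. Applying the theorem to the children of the
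root, we get
\begin{equation}\label{eq:q}
q:=\prob(\cW>0)=\lim_{r\to\infty}\prob(\cZ_r>0)>0.
\end{equation}
We write $L(y)=\expec[e^{-y\cW}]$, a uniformly continuous function of $y\ge0$.

For $b\in[0,\infty]$, define
\[
\chi_N(b)=\frac1N\sum_{i=1}^N e^{-b\lambda_i},\qquad
\phi_N(b)=\frac1{l_N}\sum_{i=1}^N\lambda_i\big(1-e^{-b\lambda_i}\big).
\]
Both functions take values in $[0,1]$, and their Lipschitz constants are
$\mu_N$ and $\nu_N$. For $b\in[0,1]$ we have
$\chi_N(b)=\sum_n f^{(N)}_n(1-b)^n$ and $\phi_N(b)=1-\sum_n g^{(N)}_n(1-b)^n$.
Hence they converge uniformly on $[0,1]$ to the functions $\chi$ and $\phi$
formed in the same way from $f$ and $g$. Composing generating functions gives
\begin{equation}\label{eq:comp}
\chi(\phi^{\circ r}(b))=\expec\big[(1-b)^{\cZ_{r+1}}\big],
\qquad b\in[0,1],\ r\ge0,
\end{equation}
where $\phi^{\circ r}$ is the $r$-th iterate of $\phi$.

Fix $K>0$, and consider an integer $m$ and numbers $c_0,\ldots,c_m$ with
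\begin{equation}\label{eq:adm}
\big|m-\tfrac12\log_\nu N\big|\le K,\qquad 0\le c_t\le K/\sqrt N.
\end{equation}
Put $z=\sum_{t=0}^m c_t\nu^t$, so that $z\le C_K$, and define backwards
\begin{equation}\label{eq:rec}
b_{m+1}=0,\qquad b_t=c_t+\phi_N(b_{t+1}),\quad 0\le t\le m.
\end{equation}

\begin{lemma}[The recursion]\label{lem:rec}
Uniformly under \eqref{eq:adm}, we have $b_t\le C_K\nu^{-t}$ for $0\le t\le m$,
and $\chi_N(b_0)=L(\mu z)+o(1)$.
\end{lemma}

\noindent{\bf Proof.}
Let $\rho_N(b)=\nu_Nb-\phi_N(b)$. Since $0\le u-1+e^{-u}\le u^{1+\delta}$ for
$u\ge0$, condition (B3) gives $0\le\rho_N(b)\le Cb^{1+\delta}$. Multiply
\eqref{eq:rec} by $\nu_N^t$ and sum over $r\le t\le m$ to obtain
\[
\nu_N^r\,b_r=\sum_{t=r}^m\nu_N^t\,c_t-\sum_{t=r}^m\nu_N^t\,\rho_N(b_{t+1}).
\]
By \eqref{eq:nu} the first sum is at most $C_K$, whence $b_r\le C_K\nu^{-r}$.
Inserting this bound in the second sum shows that it is at most
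$C_K\nu^{-\delta r}$. For fixed $r$ the first sum is $z+o(1)$, and so
\begin{equation}\label{eq:lin}
|\nu^rb_r-z|\le C_K\nu^{-\delta r}+o(1),
\end{equation}
with $C_K$ independent of $r$.

Now take any sequence of choices satisfying \eqref{eq:adm}. Every subsequence
has a further subsequence along which $z\to z_*$ and $b_r\to\beta_r$ for each
$r$, so it suffices to treat that case. Since $c_r\to0$, the recursion gives
$\beta_r\in[0,1]$ and $\beta_r=\phi(\beta_{r+1})$. By \eqref{eq:comp}, for
every $r$,
\[
\lim_{N}\chi_N(b_0)=\chi(\beta_0)=\expec\big[(1-\beta_r)^{\cZ_{r+1}}\big].
\]
Let $r\to\infty$. Then $\nu^r\beta_r\to z_*$ by \eqref{eq:lin}, and
$\cZ_{r+1}/\nu^r\to\mu\cW$ almost surely. By bounded convergence the right side
tends to $L(\mu z_*)$.
\qed

\section{The neighborhood shells}\label{sec:shells}

Let $D$ be a deterministic set of at most $N/2$ nodes, and let $G_N-D$ be the
graph with these nodes deleted. The edge probabilities $p_{ij}$ are unchanged.
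Choose a root $A$ uniformly outside $D$, independently of the graph. Let
$\partial\cN_t$ and $\cN_t$ be the sets of nodes at distance exactly $t$ and at
most $t$ from $A$ in $G_N-D$, and put
\[
S_t=\lambda(\partial\cN_t),\qquad
\cF_t=\sigma(\partial\cN_0,\ldots,\partial\cN_t).
\]
To find these shells, one only inspects edges with an endpoint in $\cN_{t-1}$
(where $\cN_{-1}=\emptyset$). Given $\cF_t$, all other edges are therefore
independent and have their original probabilities.

The proof of the main results rests on the following proposition.

\begin{prop}[Laplace transform of the shells]\label{prop:shell}
Fix $K>0$. Uniformly over all $m,c_0,\ldots,c_m$ satisfying \eqref{eq:adm} and
all $D$ with $|D|+\lambda(D)\le K\sqrt N$,
\begin{align}
\expec\Big[\exp\Big\{-\sum_{t=0}^m c_tS_t\Big\}\Big]
&=L\Big(\mu\sum_{t=0}^m c_t\nu^t\Big)+o(1),\label{eq:laplace}\\
\prob(S_m>0)&\le q+o(1).\label{eq:survive}
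\end{align}
\end{prop}

We derive it in Section~\ref{sec:iterate} from two estimates on a single step
of the exploration.

\subsection{From one shell to the next}

Write $\lmax=\max_i\lambda_i$ and $\eps_N=\lmax/\sqrt N$. Condition (B3) gives
$\lmax^{2+\delta}\le CN$, so that
\begin{equation}\label{eq:eps}
\eps_N\le CN^{-\delta/(4+2\delta)}.
\end{equation}
The numbers $x_{ij}=\lambda_i\lambda_j/l_N$ are at most $C\eps_N^2$, and
{\bf A2} yields $|1-p_{ij}-e^{-x_{ij}}|\le Cx_{ij}^2$. Recall that
\begin{equation}\label{eq:prod}
\Big|\prod_j u_j-\prod_j v_j\Big|\le\sum_j|u_j-v_j|,\qquad u_j,v_j\in[0,1].
\end{equation}
Hence, for disjoint sets $U,V$ of nodes and $x=\lambda(U)\lambda(V)/l_N$,
\begin{equation}\label{eq:noedge}
\big|\prob(\text{no edge joins $U$ to $V$})-e^{-x}\big|
\le C\sum_{i\in U,\,j\in V}x_{ij}^2\le Cx\min\{x,\eps_N^2\}.
\end{equation}
This is the only way in which $h$ enters the proof.

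A node $j\notin D\cup\cN_t$ belongs to $\partial\cN_{t+1}$ exactly when it has
a neighbor in $\partial\cN_t$. Given $\cF_t$, these events are independent for
different $j$. Denote their conditional probabilities by $\pi_j$, and put
$x_j=\lambda_jS_t/l_N$ for every node $j$. Then \eqref{eq:noedge} gives
\begin{equation}\label{eq:pi}
\pi_j\le(1+C\eps_N^2)\,x_j,\qquad|\pi_j-x_j|\le Cx_j^2,
\qquad j\notin D\cup\cN_t.
\end{equation}

\begin{lemma}[First moments]\label{lem:mean}
For $0\le t\le\log_\nu N$, we have
$\expec\big[|\cN_t|+\lambda(\cN_t)\big]\le C\nu^t$.
\end{lemma}

\noindent{\bf Proof.}
We have $\expec[S_0]\le2\mu_N$, and by \eqref{eq:pi},
\[
\expec[S_{t+1}\mid\cF_t]\le(1+C\eps_N^2)\,\nu_NS_t,\qquad
\expec\big[|\partial\cN_{t+1}|\,\big|\,\cF_t\big]\le(1+C\eps_N^2)\,S_t.
\]
By \eqref{eq:nu} and \eqref{eq:eps}, both $\expec[S_t]$ and
$\expec|\partial\cN_t|$ are then at most $C\nu^t$. Sum over the shells.
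\qed

\begin{lemma}[One step of the Laplace transform]\label{lem:step}
For all $t\ge0$ and $b\in[0,\infty]$,
\[
\Big|\expec\big[e^{-bS_{t+1}}\,\big|\,\cF_t\big]-e^{-\phi_N(b)S_t}\Big|
\le C\min\{1,b\lmax\}\,\frac{S_t\,\lambda(D\cup\cN_t)}{N}.
\]
\end{lemma}

\noindent{\bf Proof.}
Put $\theta_j=1-e^{-b\lambda_j}$, so that $\theta_j\le\min\{1,b\lmax\}$. The
two quantities to be compared are
\[
\prod_{j\notin D\cup\cN_t}(1-\theta_j\pi_j)
\qquad\text{and}\qquad
\prod_{j=1}^N e^{-\theta_jx_j}.
\]
For $j\notin D\cup\cN_t$, the factors differ by at most $C\theta_jx_j^2$, by
\eqref{eq:pi}. For the remaining $j$, the factor in the second product differs
from $1$ by at most $\theta_jx_j$. The claim follows from \eqref{eq:prod},
since
\[
\sum_{j=1}^N x_j^2=\frac{\nu_NS_t^2}{l_N},\qquad
\sum_{j\in D\cup\cN_t}x_j=\frac{S_t\,\lambda(D\cup\cN_t)}{l_N},
\]
and $S_t\le\lambda(D\cup\cN_t)$.
\qed

\subsection{Proof of Proposition \ref{prop:shell}}\label{sec:iterate}

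The left side in Lemma~\ref{lem:step} is also at most $1$. Using
$\min\{1,u\}\le\sqrt u$ and the Cauchy--Schwarz inequality, we can therefore
bound its expectation by first moments. Lemma~\ref{lem:mean} gives
$\expec[S_t]\le C\nu^t$ and $\expec[\lambda(D\cup\cN_t)]\le C_K\sqrt N$ for
$t\le m$, so that
\begin{equation}\label{eq:cs}
\expec\Big|\expec\big[e^{-bS_{t+1}}\,\big|\,\cF_t\big]-e^{-\phi_N(b)S_t}\Big|
\le C_K\Big(\frac{\nu^t\min\{1,b\lmax\}}{\sqrt N}\Big)^{1/2},\qquad t\le m.
\end{equation}
Moreover, as $A$ is uniform outside $D$, we have for every $b\in[0,\infty]$,
\begin{equation}\label{eq:root}
\big|\expec[e^{-bS_0}]-\chi_N(b)\big|\le|D|/N\le K/\sqrt N.
\end{equation}

\step{Proof of \eqref{eq:laplace}.}
Take $b_t$ from \eqref{eq:rec}, and set
\[
M_t=\exp\Big\{-\sum_{s<t}c_sS_s-b_tS_t\Big\},\qquad 0\le t\le m.
\]
Since $b_m=c_m$, the left side of \eqref{eq:laplace} is $\expec[M_m]$. For
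$t<m$, the recursion gives
\[
M_{t+1}-M_t=\exp\Big\{-\sum_{s\le t}c_sS_s\Big\}
\Big(e^{-b_{t+1}S_{t+1}}-e^{-\phi_N(b_{t+1})S_t}\Big).
\]
The first factor is $\cF_t$-measurable and at most $1$. By
Lemma~\ref{lem:rec}, $\nu^tb_{t+1}\le C_K$, and so \eqref{eq:cs} yields
$|\expec[M_{t+1}]-\expec[M_t]|\le C_K\eps_N^{1/2}$. There are $m=O(\log N)$
steps, so their total is $o(1)$ by \eqref{eq:eps}. With \eqref{eq:root} and
Lemma~\ref{lem:rec}, we conclude that
\[
\expec[M_m]=\expec[M_0]+o(1)=\chi_N(b_0)+o(1)=L(\mu z)+o(1).
\]

\step{Proof of \eqref{eq:survive}.}
Fix $r$. For $t\le r$, the right side of \eqref{eq:cs} is $O(N^{-1/4})$,
uniformly in $b$. Apply this $r+1$ times, starting from $b=\infty$, for which
$\phi_N(b)=1$. By \eqref{eq:root} and \eqref{eq:comp},
\[
\prob(S_{r+1}=0)=\chi_N(\phi_N^{\circ r}(1))+o(1)=\prob(\cZ_{r+1}=0)+o(1).
\]
Since $m>r$ for large $N$, we get $\prob(S_m>0)\le\prob(\cZ_{r+1}>0)+o(1)$. Now
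let $r\to\infty$ and use \eqref{eq:q}.
\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:law}}\label{sec:proof}

Fix $k\in\mathbb Z$, and write
\[
n=\sigma_N+k=m+1+m',\qquad\text{where }m=\lfloor n/2\rfloor.
\]
Both $m$ and $m'$ differ from $\frac12\log_\nu N$ by a bounded amount.

\step{Step 1: Deleting the first ball.}
Explore $m$ shells from $A_1$ in $G_N$, with no nodes deleted, and mark this
exploration with a superscript $(1)$. Put $\cF=\cF_m\one$ and $D=\cN_m\one$. If
$A_2\notin D$, explore $m'$ shells from $A_2$ in $G_N-D$, and mark them with a
superscript $(2)$. Let $\prob'$ and $\expec'$ denote probability and
expectation given $\cF$ and given that $A_2\notin D$.

Under $\prob'$, the node $A_2$ is uniform outside $D$. The edges of $G_N-D$,
and the edges from $\partial\cN_m\one$ to nodes outside $D$, have not been
inspected. They are independent of each other and of $A_2$, and have their
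original probabilities. In particular, Section~\ref{sec:shells} applies to the
second exploration under $\prob'$.

Suppose that $A_2\notin D$, that is, $H_N>m$. If $H_N<\infty$, let
$A_1=v_0,v_1,\ldots,v_{H_N}=A_2$ be a shortest path. Then
$v_m\in\partial\cN_m\one$. For $s>m$, the node $v_s$ lies outside $D$, and
hence in $\partial\cN\two_{H_N-s}$. It follows that
\begin{align}
H_N\le n&\iff\text{some edge joins $\partial\cN_m\one$ to $\cN_{m'}\two$},
\label{eq:hit}\\
n<H_N<\infty&\ \Longrightarrow\ S_m\one>0\text{ and }S_{m'}\two>0.
\label{eq:both}
\end{align}
For the converse direction in \eqref{eq:hit}, note that such an edge produces a
path of length at most $m+1+m'$.

Conditioning further on $A_2$ and $G_N-D$, we obtain from \eqref{eq:hit} and
\eqref{eq:noedge} that
\begin{equation}\label{eq:cond}
\big|\prob'(H_N>n)-\expec'[e^{-X}]\big|\le C\eps_N^2\,\expec'[X],
\qquad\text{where }X=c\sum_{t=0}^{m'}S_t\two,\quad c=\frac{S_m\one}{l_N}.
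\end{equation}

\step{Step 2: The second ball.}
Let ${\cal E}_K$ be the $\cF$-measurable event that
$|D|+\lambda(D)\le K\sqrt N$. By Lemma~\ref{lem:mean} and the Markov
inequality,
\begin{equation}\label{eq:EK}
\prob({\cal E}_K^c)\le C\nu^{k/2}/K.
\end{equation}
Fix $K$. The following estimates hold uniformly on ${\cal E}_K$. We have
$\prob(A_2\in D\mid\cF)=o(1)$ and $c=O(N^{-1/2})$, and hence $\expec'[X]=O(1)$
by Lemma~\ref{lem:mean}. Apply \eqref{eq:laplace} under $\prob'$, with $m'$ in
place of $m$, with all $c_t$ equal to $c$, and with a larger constant in place
of $K$. Then \eqref{eq:cond} becomes
\[
\prob(H_N>n\mid\cF)=L\Big(\mu c\,\frac{\nu^{n-m}-1}{\nu-1}\Big)+o(1)
=L\big(\kappa\nu^{a_N+k}W_N\big)+o(1),
\qquad W_N:=\frac{S_m\one}{\mu\nu^m}.
\]
For the second equality we used that $\nu^n=N\nu^{a_N+k}$, that
$l_N/N\to\mu$, and that $W_N$ is bounded on ${\cal E}_K$. Take expectations,
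and let first $N\to\infty$ and then $K\to\infty$. By \eqref{eq:EK},
\begin{equation}\label{eq:half}
\prob(H_N>n)=\expec\big[L(\kappa\nu^{a_N+k}W_N)\big]+o(1).
\end{equation}

\step{Step 3: The first ball.}
For $y\ge0$, apply \eqref{eq:laplace} to the first exploration, with
$c_m=y/(\mu\nu^m)$ and $c_t=0$ for $t<m$. This gives
$\expec[e^{-yW_N}]\to L(y)$, so $W_N$ converges in distribution to $\cW$. The
function $L$ is bounded and continuous. Passing to subsequences along which
$a_N$ converges, we may therefore replace $W_N$ by $\cW$ in \eqref{eq:half}.
Thus, for every $k\in\mathbb Z$,
\begin{equation}\label{eq:uncond}
\prob(H_N\le\sigma_N+k)=\Psi(a_N+k)+o(1),\qquad
\Psi(u):=\expec\Big[1-\exp\{-\kappa\nu^{u}\cW\one\cW\two\}\Big].
\end{equation}
The function $\Psi$ is increasing, with $\Psi(-\infty)=0$ and
$\Psi(\infty)=q^2$.

\step{Step 4: Conditioning on a finite distance.}
On ${\cal E}_K$, \eqref{eq:both} and \eqref{eq:survive} give
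\[
\prob(n<H_N<\infty\mid\cF)\le q\,{\bf 1}_{\{S_m\one>0\}}+o(1).
\]
Take expectations, apply \eqref{eq:survive} to the first exploration, and
remove ${\cal E}_K$ as before. This shows that
$\prob(n<H_N<\infty)\le q^2+o(1)$. Together with \eqref{eq:uncond}, we obtain
for every $k$,
\[
\Psi(k-1)\le\liminf_{N\to\infty}\prob(H_N<\infty)
\le\limsup_{N\to\infty}\prob(H_N<\infty)\le\Psi(k)+q^2.
\]
Letting $k\to\infty$ on the left and $k\to-\infty$ on the right proves that
$\prob(H_N<\infty)\to q^2$, which is positive by \eqref{eq:q}. Hence
\begin{equation}\label{eq:final}
\prob(H_N\le\sigma_N+k\mid H_N<\infty)=q^{-2}\,\Psi(a_N+k)+o(1).
\end{equation}

For each $a$, the function $k\mapsto q^{-2}\Psi(a+k)$ is the distribution
function of an integer-valued random variable $R_a$. The integrand in $\Psi$
vanishes when $\cW\one\cW\two=0$, so $R_a$ satisfies \eqref{eq:Ra}. Subtracting
\eqref{eq:final} at $k-1$ from \eqref{eq:final} at $k$ proves
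Theorems~\ref{thm:main} and~\ref{thm:law}. Finally, $\prob(R_a\le k)$ lies
between $q^{-2}\Psi(k-1)$ and $q^{-2}\Psi(k)$ for all $a\in(-1,0]$. The family
$(R_a)$ is therefore tight, and Corollary~\ref{cor:tight} follows from
\eqref{eq:final}.
\qed

\appendix
\section{Appendix: i.i.d.\ capacities}\label{app:iid}

\noindent{\bf Proof of Corollary \ref{cor:iid}.}
The strong law of large numbers shows that, almost surely, (B3) holds,
$\mu_N\to\mu=\expec[\Lambda]$, and (B2) holds with
\[
f_n=\expec\Big[e^{-\Lambda}\frac{\Lambda^n}{n!}\Big],\qquad
g_n=\frac1\mu\,\expec\Big[e^{-\Lambda}\frac{\Lambda^{n+1}}{n!}\Big].
\]
For the rate in (B1) we use the Marcinkiewicz--Zygmund strong law
\cite[Chapter~6]{Gut}: if $Y_1,Y_2,\ldots$ are i.i.d.\ with
$\expec|Y_1|^p<\infty$ for some $p\in(1,2)$, then
$N^{-1}\sum_{i\le N}Y_i=\expec[Y_1]+o(N^{1/p-1})$ almost surely. Taking
$p=1+\delta/2$, with $Y_i=\Lambda_i$ and with $Y_i=\Lambda_i^2$, gives
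$\nu_N-\nu=o(N^{1/p-1})$ almost surely. This implies (B1).
\qed

\end{document}
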